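\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}
\title{Slicing the Sierpi\'nski gasket without matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Key words and phrases.} Sierpi\'nski gasket, slices, Hausdorff
dimension, box dimension}

\begin{abstract}
B\'ar\'any, Ferguson and Simon showed that rational directions of the
Sierpi\'nski gasket are exceptional for Marstrand's slicing theorem:
Lebesgue-typical slices are too small, and slices typical for the natural
measure are too large. We give a short proof whose only tools are Birkhoff's
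ergodic theorem and Lebesgue's differentiation theorem. A separate final section
gives an elementary proof of their multifractal formula.
\end{abstract}

\maketitle

\section{Introduction and Statements}\label{sintro}

Put $V=\{(0,0),(1,0),(\frac12,\frac{\sqrt3}{2})\}$ and $S_v(z)=(z+v)/2$ for
$v\in V$. The attractor $\Delta$ of these three maps is the Sierpi\'nski gasket.
Its dimension is $s=\log3$; \emph{all logarithms are to base $2$}. Let $\nu$ be
the self-similar measure on $\Delta$ with equal weights. With
$\proj_\theta(x,y)=y-x\tan\theta$, write
\[
\Delta_\theta=\proj_\theta(\Delta),\qquad
\nu_\theta=\nu\circ\proj_\theta^{-1},\qquad
E_{\theta,a}=\Delta\cap\proj_\theta^{-1}(a).
\]

By a theorem of Marstrand \cite{Mar}, in almost every direction $\theta$ the
$\nu_\theta$-typical slice $E_{\theta,a}$ has Hausdorff dimension $s-1$.
Rational directions behave differently. For the Sierpi\'nski carpet, Liu, Xi and
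Zhao \cite{LXZ} expressed the dimension of a Lebesgue-typical slice of rational
slope as a Lyapunov exponent, and Manning and Simon \cite{MS} showed that it lies
strictly below Marstrand's value. Our purpose is to reprove the following result
for the gasket, which is \cite[Theorem 1.4]{BFS}.

\begin{theorem}[B\'ar\'any, Ferguson, Simon]\label{ttyp}
Let $\theta\in(0,\frac\pi3)$ satisfy $\tan\theta=\frac{\sqrt3p}{2q+p}$ with
positive integers $p,q$. There are constants $\alpha(\theta)$ and $\beta(\theta)$
such that
\begin{enumerate}
\item $\dim_HE_{\theta,a}=\dim_BE_{\theta,a}=\alpha(\theta)<s-1$ for
Lebesgue-almost every $a\in\Delta_\theta$;
\item $\dim_HE_{\theta,a}=\dim_BE_{\theta,a}=\beta(\theta)>s-1$ for
$\nu_\theta$-almost every $a\in\Delta_\theta$.
\end{enumerate}
\end{theorem}

B\'ar\'any and Rams \cite{BR} later extended both inequalities to a class of
Sierpi\'nski-like carpets. The proof in \cite{BFS} codes the slices by two
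matrices and shows, by a combinatorial analysis, that some product of them is
positive. It also uses a dimension conservation formula, exact dimensionality
\cite{FH}, the subadditive ergodic theorem and a lemma of Ledrappier
\cite[Proposition 2.6]{KP}. For $\alpha(\theta)<s-1$ it refers to the argument of
\cite{MS}, and $\beta(\theta)>s-1$ takes a further entropy argument. The proof
below relies on none of these results.

We first change the coordinate on the line. Assume, as we may, that
$\gcd(p,q)=1$, and put $m=p+q$. The affine function
\[
\ell=p+\tfrac{2q+p}{\sqrt3}\,\proj_\theta
\]
takes the values $p,0,m$ at the three vertices. We use it to identify $V$ with
the digit set $D=\{0,p,m\}$. The gasket contains the sides of its convex hull, so
$\ell(\Delta)=I:=[0,m]$. The two measures of Theorem \ref{ttyp} become the
normalised Lebesgue measure $\lambda$ on $I$ and $\mu=\nu\circ\ell^{-1}$. For
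$a\in\R$ let
\[
E_a=\Delta\cap\ell^{-1}(a),\qquad F_a=\bigcup_{k\in\Z}E_{a+k}.
\]
Both sets are compact. For $u\in D^n$ write
$S_u=S_{u_1}\circ\dots\circ S_{u_n}$ and $\Delta_u=S_u(\Delta)$, and define
\[
G_n(a)=\{u\in D^n:\Delta_u\cap F_a\neq\emptyset\},\qquad N_n(a)=\#G_n(a).
\]
The equalities in Theorem \ref{ttyp} are contained in the next statement.

\begin{prop}\label{pdim}
Let $\eta$ be $\lambda$ or $\mu$. There is a constant $\gamma=\gamma(\eta)$ such
that for $\eta$-almost every $a$
\[
\dim_HE_a=\dim_BE_a=\lim_{n\to\infty}\frac{\log N_n(a)}{n}=\gamma.
\]
\end{prop}

The proof of Theorem \ref{ttyp} has three steps.
\begin{itemize}
\item B\'ezout's identity shows that a typical $E_a$ has the same Hausdorff
dimension as $F_a$. This replaces the positive matrix product.
\item Iterating an efficient cover of $F_a$ bounds the growth of $N_n(a)$ by that
dimension. This proves the case of Ledrappier's lemma that we need.
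\item The integral of $\sqrt{(2/3)^nN_n}$ is submultiplicative in $n$, and it
tends to zero because $\mu$ is singular. So it decays exponentially, which gives
both strict inequalities at once.
\end{itemize}

Several ingredients are borrowed. The sets $F_a$ are used in \cite{BFS}. The
iteration of a cover is the argument of Furstenberg \cite{Fur} and Bowen
\cite{Bow} for invariant sets, and we handle exceptional times as Katznelson and
Weiss \cite{KW} do in their proof of the ergodic theorems. The singularity of
$\mu$ is known (see \cite{BFS,BR,Ing}), and detecting singularity by a Fourier
coefficient goes back to Erd\H os \cite{Erd}; see \cite{Ken,Mor} for integer
digits. The square root integral is modelled on the Hellinger integral in
Kakutani's dichotomy \cite{Kak}.

The numbers $N_n$ also give direct access to the multifractal result
\cite[Theorem 1.9]{BFS}. For a word $u$ of length $n$, in either of the alphabets
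$D$ and $\{0,1\}$, put $\val u=\sum_{j=1}^nu_j2^{n-j}$. For $\xi\in\{0,1\}^n$ let
$J_\xi=2^{-n}[\val\xi,\val\xi+1)$. We shall see that $N_n$ takes a single value
$N(\xi)$ on the interior of $J_\xi$. For $t>0$ define
\[
Z_n(t)=\sum_{\xi\in\{0,1\}^n}N(\xi)^t,\qquad
P(t)=\lim_{n\to\infty}\frac{\log Z_n(t)}{n},\qquad
b_{\max}=\lim_{t\to\infty}\frac{P(t)}{t}.
\]
When $2^n\geq m$, the numbers $N(\xi)$ are the sums of the entries of the matrix
products of length $n$ in \cite{BFS}. Thus $P$ is the pressure of that paper,
taken to base $2$.

\begin{theorem}[B\'ar\'any, Ferguson, Simon]\label{tspec}
For $\theta$ as in Theorem \ref{ttyp}, let
\begin{align*}
\Gamma(\delta)&=\dim_H\{a\in\Delta_\theta:\dim_HE_{\theta,a}\geq\delta\},\\
\chi(\delta)&=\dim_H\{a\in\Delta_\theta:\dim_HE_{\theta,a}=\delta\}.
\end{align*}
Then $\Gamma(\delta)=1$ for $\delta\leq\alpha(\theta)$, and
\[
\Gamma(\delta)=\chi(\delta)=Q(\delta):=\inf_{t>0}\{P(t)-\delta t\}
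\qquad\text{for }\alpha(\theta)\leq\delta\leq b_{\max}.
\]
On this interval $Q$ is continuous, concave and decreasing.
\end{theorem}

In \cite{BFS} this is derived from the thermodynamic formalism for matrix
products \cite{F,FL}. We use instead the standard device of concatenating blocks
of growing length.

Section \ref{sprop} proves Proposition \ref{pdim}, and Section \ref{styp}
completes the proof of Theorem \ref{ttyp}. Section \ref{sspec}, on which nothing
earlier depends, proves Theorem \ref{tspec}.

\section{Proof of Proposition \ref{pdim}}\label{sprop}

We begin with the coding. For $u\in D^n$ we have
\[
\ell\circ S_u=f_u\circ\ell,\qquad\text{where }f_u(a)=2^{-n}(a+\val u).
\]
Let $\sigma$ be the shift on $D^\N$, let
$\Pi(\omega)=\lim_nS_{\omega_1\cdots\omega_n}(0)$, and put
$\psi(\omega)=\ell(\Pi(\omega))=\sum_{j\geq1}\omega_j2^{-j}$. Each
$\eta\in\{\lambda,\mu\}$ is the image under $\psi$ of a Bernoulli measure
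$\PP_\eta$: the digits are uniform on $\{0,m\}$ for $\lambda$, and uniform on $D$
for $\mu$. Since $\psi(\sigma^j\omega)\equiv2^j\psi(\omega)\pmod1$, Birkhoff's
theorem gives, for every bounded $1$-periodic Borel function $\varphi$,
\begin{equation}\label{ebirk}
\frac1n\sum_{j=0}^{n-1}\varphi(2^ja)\longrightarrow\int\varphi\,d\eta
\qquad\text{for $\eta$-almost every }a.
\end{equation}

A word $u\in D^n$ belongs to $G_n(a)$ exactly when the interval
$f_u(I)=\ell(\Delta_u)$ meets $a+\Z$. Hence $G_n$ is $1$-periodic,
$1\leq N_n\leq3^n$, and for $u\in D^n$, $v\in D^k$,
\begin{equation}\label{esub}
uv\in G_{n+k}(a)\quad\Longrightarrow\quad
u\in G_n(a)\ \text{ and }\ v\in G_k(2^na).
\end{equation}
Indeed, $f_v(I)\subset I$, and $f_u(x)\in a+\Z$ implies $x\in2^na+\Z$.

The convex hulls of the sets $\Delta_u$, $u\in D^n$, are equilateral triangles of
side $2^{-n}$ with disjoint interiors. Comparing areas gives an absolute constant
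$C$ such that
\begin{equation}\label{edisc}
\text{a disc of radius $2^{-n}$ meets $\Delta_u$ for at most $C$ words }u\in D^n.
\end{equation}

\begin{lemma}\label{lbezout}
There is a constant $\gamma=\gamma(\eta)$ such that
$\dim_HE_a=\dim_HF_a=\gamma$ for $\eta$-almost every $a$.
\end{lemma}

\begin{proof}
Put $h(a)=\dim_HE_a$, with $\dim_H\emptyset=0$. An open set containing $E_a$
contains $E_b$ for all $b$ near $a$. So for each $t>0$ the Hausdorff content
$\mathcal H^t_\infty(E_a)$ is upper semicontinuous in $a$, and $h$ is Borel.

From $S_u(E_a)\subset E_{f_u(a)}$ we get
\begin{equation}\label{emono}
h(a)\leq h(f_u(a))\qquad\text{for every $a\in\R$ and every word }u.
\end{equation}
In particular $h\circ\psi\circ\sigma\leq h\circ\psi$. The two sides have the same
$\PP_\eta$-integral, so they agree almost everywhere. By ergodicity, $h\circ\psi$
is almost everywhere equal to a constant $\gamma$.

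Fix $k\in\Z$. Since $\gcd(m,p)=1$, we can write $k=im-jp$ with integers
$i,j\geq0$. Take $n$ with $2^n>\max\{i,j\}$. The binary expansions of $i$ and $j$
give words $u\in\{0,m\}^n$ and $v\in\{0,p\}^n$ with $\val u=im$ and $\val v=jp$.
Then $f_v(a+k)=f_u(a)$, so \eqref{emono} yields
\[
h(a+k)\leq h(f_u(a))\qquad\text{for every }a.
\]
The cylinder of $u$ has positive $\PP_\eta$-measure. Therefore
$h(f_u(\psi(\omega)))=h(\psi(u\omega))=\gamma$ for $\PP_\eta$-almost every
$\omega$, and so $h(a+k)\leq\gamma$ for $\eta$-almost every $a$. As
$\dim_HF_a=\max_kh(a+k)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lcover}
For $\eta$-almost every $a$ we have $\limsup_n\frac1n\log N_n(a)\leq\gamma$.
\end{lemma}

\begin{proof}
Fix $t>\gamma$. Call $a\in\R$ \emph{$L$-good} if there is a set $U$ of words, with
lengths between $1$ and $L$, such that every word in $G_L(a)$ has a prefix in $U$
and
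\[
\sum_{u\in U}2^{-t|u|}\leq1.
\]
Let $B_L$ be the set of points that are not $L$-good. Membership depends only on
$G_L(a)$, so $B_L$ is Borel and $1$-periodic. By \eqref{esub},
$B_{L+1}\subset B_L$.

If $\dim_HF_a<t$, then the compact set $F_a$ is covered by finitely many open
discs of radii $2^{-n_i}$, with $n_i\geq1$ and $\sum_i2^{-tn_i}\leq1/C$. For each
$i$, put into $U$ all $u\in D^{n_i}$ such that $\Delta_u$ meets the $i$th disc.
By \eqref{edisc}, this $U$ shows that $a$ is $L$-good for $L=\max_in_i$. Lemma
\ref{lbezout} therefore gives $\eta(B_L)\to0$.

Fix $L$ and let $b_n(a)=\#\{0\leq j<n:2^ja\in B_L\}$. We claim that
\begin{equation}\label{eind}
N_n(a)\leq2^{tn}\,3^{L+b_n(a)}\qquad\text{for all $a\in\R$ and }n\geq1.
\end{equation}
This is clear for $n\leq L$. Let $n>L$ and assume it for all smaller indices. If
$a\in B_L$, then $b_n(a)=1+b_{n-1}(2a)$, while $N_n(a)\leq3N_{n-1}(2a)$ by
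\eqref{esub}, and the claim follows. If $a\notin B_L$, take $U$ as in the
definition. Every word in $G_n(a)$ has a prefix in $U$, and
$b_{n-k}(2^ka)\leq b_n(a)$ for $k<n$. So by \eqref{esub},
\[
N_n(a)\leq\sum_{u\in U}N_{n-|u|}(2^{|u|}a)
\leq2^{tn}\,3^{L+b_n(a)}\sum_{u\in U}2^{-t|u|}\leq2^{tn}\,3^{L+b_n(a)}.
\]
This proves \eqref{eind}. Applying \eqref{ebirk} to the indicator of $B_L$, we
obtain
\[
\limsup_{n\to\infty}\frac{\log N_n(a)}n\leq t+s\,\eta(B_L)
\qquad\text{for $\eta$-almost every }a.
\]
Let $L\to\infty$, and then let $t$ decrease to $\gamma$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pdim}]
The slice $E_a$ is covered by $N_n(a)$ sets of diameter $2^{-n}$. By the two
lemmas, for $\eta$-almost every $a$,
\[
\gamma=\dim_HE_a\leq\underline{\dim}_BE_a\leq\liminf_{n\to\infty}\frac{\log N_n(a)}n,
\qquad
\overline{\dim}_BE_a\leq\limsup_{n\to\infty}\frac{\log N_n(a)}n\leq\gamma.
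\]
Hence all these quantities equal $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{ttyp}}\label{styp}

Put $\alpha=\gamma(\lambda)$ and $\beta=\gamma(\mu)$. It remains to prove
$\alpha<s-1<\beta$.

For $\xi\in\{0,1\}^n$, let $N(\xi)$ be the number of $u\in D^n$ such that $f_u(I)$
contains an integer translate of $J_\xi$. The endpoints of $f_u(I)$ lie in
$2^{-n}\Z$, so
\begin{equation}\label{estep}
N_n(a)\geq N(\xi)\ \text{ for }a\in J_\xi+\Z,
\quad\text{with equality if }a\notin2^{-n}\Z.
\end{equation}
Thus $N(\xi)$ is the number introduced in Section \ref{sintro}. By \eqref{esub},
\begin{equation}\label{emult}
N(\xi\zeta)\leq N(\xi)N(\zeta),\qquad\text{and hence}\qquad
Z_{n+k}(t)\leq Z_n(t)Z_k(t).
\end{equation}
We also have
\begin{equation}\label{emass}
\lambda(J_\xi+\Z)=2^{-n},\qquad\mu(J_\xi+\Z)\leq3^{-n}N(\xi).
\end{equation}
To see the inequality, let $u=\omega_1\cdots\omega_n$. For $\PP_\mu$-almost every
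$\omega$, the point $\psi(\omega)$ lies in $f_u([0,m))$, which is a union of
half-open dyadic intervals of length $2^{-n}$. If also $\psi(\omega)\in J_\xi+\Z$,
then $u$ is one of the words counted by $N(\xi)$.

\begin{lemma}\label{lsing}
The measures $\mu$ and $\lambda$ are mutually singular.
\end{lemma}

\begin{proof}
Let $e(a)=e^{2\pi ia}$. Then $\int e\,d\lambda=0$, while independence of the digits
gives
\[
\int e\,d\mu=\prod_{j=1}^\infty\frac{1+e(p2^{-j})+e(m2^{-j})}{3}.
\]
If $1+z+w=0$ with $|z|=|w|=1$, then $z$ is a primitive cube root of unity, which
$e(p2^{-j})$ is not. So no factor vanishes. The $j$th factor is $1+O(2^{-j})$, so
the product is not zero. The averages in \eqref{ebirk} with $\varphi=e$ therefore
have different almost sure limits for $\lambda$ and for $\mu$.
\end{proof}

\begin{lemma}\label{lhell}
Let $H_n=6^{-n/2}Z_n(\frac12)$. There is $\varepsilon>0$ such that
$H_n\leq2^{-\varepsilon n}$ for all large $n$.
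\end{lemma}

\begin{proof}
By \eqref{emult}, $H_{n+k}\leq H_nH_k$. So it suffices to find one $n$ with
$H_n<1$, and we show that in fact $H_n\to0$. Put $g_n=(2/3)^nN_n$. Then
\[
H_n=\int_0^1\sqrt{g_n(a)}\,da,\qquad\int_0^1g_n(a)\,da\leq m,
\]
the first by \eqref{estep}, and the second because each of the $3^n$ intervals
$f_u(I)$ has length $m2^{-n}$.

If $a\in[0,1)$ and $u\in G_n(a)$, then $f_u(I)$ contains $a+k$ for some
$k\in\{0,\dots,m\}$. The cylinder of $u$ has $\PP_\mu$-measure $3^{-n}$, and $\psi$
maps it into $f_u(I)$. Hence
\[
g_n(a)\leq2^n\sum_{k=0}^m\mu\bigl([a+k-m2^{-n},\,a+k+m2^{-n}]\bigr).
\]
Since $\mu$ is singular, Lebesgue's differentiation theorem
\cite[Chapter 7]{Rud} says that $\mu([x-r,x+r])/r\to0$ as $r\to0$ for
Lebesgue-almost every $x\in\R$. So $g_n\to0$ almost everywhere. For every $K>0$ we
have $\sqrt{g_n}\leq\min\{\sqrt{g_n},K\}+g_n/K$, and bounded convergence gives
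$\limsup_nH_n\leq m/K$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttyp}]
Let $R_n^\pm=(3/2)^n2^{\pm\varepsilon n}=2^{(s-1\pm\varepsilon)n}$. By
\eqref{estep} and \eqref{emass},
\begin{align*}
\lambda\{N_n\geq R_n^-\}&=\sum_{N(\xi)\geq R_n^-}2^{-n}
\leq2^{-n}(R_n^-)^{-1/2}Z_n(\tfrac12)=2^{\varepsilon n/2}H_n,\\
\mu\{N_n\leq R_n^+\}&\leq\sum_{N(\xi)\leq R_n^+}3^{-n}N(\xi)
\leq3^{-n}(R_n^+)^{1/2}Z_n(\tfrac12)=2^{\varepsilon n/2}H_n,
\end{align*}
where the sums run over $\xi\in\{0,1\}^n$. The right-hand side tends to zero by
Lemma \ref{lhell}. By Proposition \ref{pdim}, $\frac1n\log N_n$ converges
$\lambda$-almost everywhere to $\alpha$ and $\mu$-almost everywhere to $\beta$.
Therefore
\[
\alpha\leq s-1-\varepsilon\qquad\text{and}\qquad\beta\geq s-1+\varepsilon.
\]
Together with Proposition \ref{pdim}, this proves the theorem with
$\alpha(\theta)=\alpha$ and $\beta(\theta)=\beta$.
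\end{proof}

\section{Proof of Theorem \ref{tspec}}\label{sspec}

This section uses three more textbook facts; see \cite[Chapter 1]{BP} for the
last two.
\begin{itemize}
\item \emph{Kolmogorov's strong law.} If $X_n$ are independent,
$L_n\uparrow\infty$ and $\sum_n\operatorname{Var}(X_n)/L_n^2<\infty$, then
$L_n^{-1}\sum_{j\leq n}(X_j-\mathbb EX_j)\to0$ almost surely.
\item \emph{The mass distribution principle.} If a compact set carries a
probability measure giving mass $O(r^c)$ to every disc of radius $r$, then its
Hausdorff dimension is at least $c$.
\item \emph{Billingsley's lemma.} Let $\tau$ be a probability measure on $[0,1)$,
and let $J_n(a)$ be the dyadic interval of length $2^{-n}$ containing $a$. If
$\liminf_n-\frac1n\log\tau(J_n(a))\geq c$ for $\tau$-almost every $a$, then every
Borel set of positive $\tau$-measure has Hausdorff dimension at least $c$.
\end{itemize}

By \eqref{emult}, $P(t)$ exists and equals $\inf_n\frac1n\log Z_n(t)$. It is
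convex and at most $1+st$, so $b_{\max}$ exists and $Q\leq1$. Put
$M_n=\max_{|\xi|=n}\log N(\xi)$. From $nP(t)\leq\log Z_n(t)\leq n+tM_n$ we get
$M_n\geq nb_{\max}$. Then $\log Z_n(t)\geq tM_n$ gives $P(t)\geq tb_{\max}$, so
$Q\geq0$ on $(-\infty,b_{\max}]$.

The first lemma lets us concatenate blocks without losing cylinders. Fix an
integer $r$ with $2^r>m$.

\begin{lemma}\label{lpad}
Every $\xi\in\{0,1\}^n$ can be extended by $r$ binary digits at each end to a word
$\xi^*$, containing both $0$ and $1$, for which the set
$U(\xi)=\{w\in D^{n+2r}:\val w=\val{\xi^*}\}$ has at least $N(\xi)/m^2$ elements.
\end{lemma}

\begin{proof}
Each $u$ counted by $N(\xi)$ satisfies $\val u+j=\val\xi+2^nk$ for some
$j,k\in\{0,\dots,m-1\}$. Fix a pair $(j,k)$ that serves at least $N(\xi)/m^2$ words
$u$. Choose $i\in\{1,\dots,m\}$ such that $m$ divides $2^rj+i$. As $2^rj+i<2^rm$,
there is $v\in\{0,m\}^r$ with $\val v=2^rj+i$. Let $\xi^*$ consist of the $r$
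binary digits of $k$, then $\xi$, then the $r$ binary digits of $i$. It contains
both digits, because $k<2^r-1$ and $i>0$. For each of the chosen words $u$,
\[
\val{0^ruv}=2^r(\val u+j)+i=2^r(\val\xi+2^nk)+i=\val{\xi^*}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lweights}
Let $\alpha<\delta\leq b_{\max}$. For every large $n$ there is a positive,
non-uniform probability vector $\rho_n$ on $\{0,1\}^n$ such that
\[
n\delta-1\leq\sum_\xi\rho_n(\xi)\log N(\xi)\leq n\delta,\qquad
-\sum_\xi\rho_n(\xi)\log\rho_n(\xi)\geq nQ(\delta).
\]
\end{lemma}

\begin{proof}
Let $A(t)$ be the mean of $\log N(\xi)$ for the weights $N(\xi)^t/Z_n(t)$,
$t\geq0$. Proposition \ref{pdim} and bounded convergence give
$A(0)=n\alpha+o(n)$, which is less than $n\delta$ for large $n$. As $t\to\infty$,
$A(t)\to M_n\geq n\delta$. By continuity, some $t>0$ satisfies
$\max\{A(0),n\delta-1\}<A(t)<n\delta$. Let $\rho_n$ be the corresponding weights.
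They are not uniform, since $A(t)\neq A(0)$, and their entropy is
$\log Z_n(t)-tA(t)\geq n(P(t)-\delta t)\geq nQ(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tspec}]
\emph{Upper bound.} Let $\delta'<\delta$ and $t>0$. If $\dim_HE_a\geq\delta$, then
$N_n(a)\geq2^{n\delta'}$ for all large $n$. At most $2^{-n\delta't}Z_n(t)$ words
$\xi\in\{0,1\}^n$ satisfy $N(\xi)\geq2^{n\delta'}$. Unless $a$ is a dyadic
rational, it lies modulo $1$ in one of the corresponding intervals $J_\xi$ for all
large $n$. Hence $\Gamma(\delta)\leq\max\{0,P(t)-\delta't\}$, and so
\[
\chi(\delta)\leq\Gamma(\delta)\leq\max\{0,Q(\delta)\}.
\]
Theorem \ref{ttyp} gives $\chi(\alpha)=1$. It follows that $Q(\alpha)=1$ and that
$\Gamma(\delta)=1$ for $\delta\leq\alpha$.

\emph{Lower bound.} Let $\alpha<\delta\leq b_{\max}$, and suppose Lemma
\ref{lweights} applies for $n\geq n_0$. Choose independent random words
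$\xi_n\in\{0,1\}^n$ with laws $\rho_n$. Let $a$ be the number with binary expansion
$0.\xi_{n_0}^*\xi_{n_0+1}^*\cdots$; it is never a dyadic rational. The block
$\xi_n^*$ ends at position $L_n=\sum_{j=n_0}^n(j+2r)\sim n^2/2$, so
$L_{n+1}/L_n\to1$.

The non-negative variables $\log N(\xi_n)$ and $-\log\rho_n(\xi_n)$ have variance
$O(n^2)$: the first is at most $sn$, and the second exceeds $n+x$ with probability
at most $2^{-x}$. By Kolmogorov's strong law, almost surely
\begin{equation}\label{elln}
\prod_{j=n_0}^nN(\xi_j)=2^{\delta L_n+o(L_n)},\qquad
\prod_{j=n_0}^n\rho_j(\xi_j)\leq2^{-Q(\delta)L_n+o(L_n)}.
\end{equation}

Fix an outcome satisfying \eqref{elln}. By \eqref{estep} and \eqref{emult},
$N_{L_n}(a)\leq\prod_{j=n_0}^n9^rN(\xi_j)$, so $\dim_HE_a\leq\delta$. Conversely,
choose $w_j\in U(\xi_j)$ uniformly and independently, and put
$\omega=w_{n_0}w_{n_0+1}\cdots$. Then
$\psi(\omega)=\sum_j\val{\xi_j^*}2^{-L_j}=a$, so the law of $\Pi(\omega)$ is carried
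by $E_a$. By \eqref{edisc} and Lemma \ref{lpad}, it gives every disc of radius
$2^{-L_n}$ mass at most
\[
C\prod_{j=n_0}^n\frac{m^2}{N(\xi_j)}=2^{-\delta L_n+o(L_n)}.
\]
Since $L_{n+1}/L_n\to1$, the mass distribution principle gives
$\dim_HE_a\geq\delta$.

Thus the law $\tau$ of $a$ is carried by $\{a:\dim_HE_a=\delta\}$. The word $\xi^*$
determines $\xi$, so $\tau(J_{L_n}(a))$ is the second product in \eqref{elln}.
Using $L_{n+1}/L_n\to1$ again, Billingsley's lemma gives
$\chi(\delta)\geq Q(\delta)$.

\emph{Shape of $Q$.} As an infimum of affine functions, $Q$ is concave and upper
semicontinuous. It is finite on $(-\infty,b_{\max}]$, so its restriction to this
interval is continuous. A non-uniform vector on $\{0,1\}^n$ has entropy less than
$n$, so Lemma \ref{lweights} gives $Q(\delta)<1=Q(\alpha)$ for
$\alpha<\delta\leq b_{\max}$. By concavity, $Q$ is strictly decreasing on
$[\alpha,b_{\max}]$.
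\end{proof}

\end{document}
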